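\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of convergence for the set-valued\\
recursion of vantage-point trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cells along the left boundary of a random vantage-point tree, once
recentered and rescaled, form a Markov chain of convex bodies. Dong,
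Marynych and Molchanov proved that, for every norm on $\R^d$ and every
initial body, this chain converges in total variation to a random ball
polyhedron. We give a short proof of their theorem in full generality.
It consists of two homotheties, Helly's theorem and Doeblin's
contraction argument, and it yields an explicit exponential rate of
convergence.

\medskip\noindent
\textbf{Keywords:} ball polyhedron, convex body, Doeblin's condition,
inradius, vantage-point tree

\smallskip\noindent
\textbf{Mathematics Subject Classification:} 60J05, 60D05, 52A35, 68P10
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a norm $\|\cdot\|$ on $\R^d$, and write
$B_r(x):=\{y:\|y-x\|\le r\}$ and $B_r:=B_r(0)$. A \emph{vantage-point
tree} (vp tree) stores a sequence of points of $\R^d$ at the vertices of
a binary tree in the following way.
\begin{itemize}
\item The first point occupies the root. Every stored point $y$ receives
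  a \emph{threshold} $r_y>0$.
\item Each later point $x$ descends from the root. At a vertex $y$ it
  turns left if $x\in B_{r_y}(y)$ and right otherwise, and it settles in
  the first vacant position.
\end{itemize}

This data structure goes back to Yianilos~\cite{Yianilos}, who designed
it for nearest-neighbor search. In the random model considered here the
points are independent and uniform in a \emph{convex body} $K$, that is,
a compact convex set with interior points. A vertex of depth $h$ has
threshold $c\tau^{h+1}$, where $\tau\in(0,1)$ and $c>0$. Dividing the
norm by $c$, we may and do take $c=1$. The left boundary of the tree is
then governed by the recursion
\begin{equation}\label{eq:recursion}
  X_0=K,\qquad X_{h+1}=\tau^{-1}(X_h-u_h)\cap B_1,
  \qquad h\in\N_0:=\{0,1,2,\dots\},
\end{equation}
where, given the past, $u_h$ is uniform in $X_h$.

Bohun~\cite{Bohun} analyzed the model for the cube with the maximum
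norm. For arbitrary bodies and norms, Dong, Marynych and
Molchanov~\cite[Theorem~2.2]{DMM} proved that $X_h$ converges in total
variation to a finite intersection of random balls. We know of no other
proof of this theorem. Its main difficulty is to prevent $X_h$ from
becoming thin. In~\cite{DMM}, Helly's theorem reduces this task to
intersections of $d+1$ sets. The center of an inscribed ball is then
exhibited as a convex combination with specially designed weights, and
is verified by a system of norm estimates, with a separate argument for
$K$. The proof is completed by checking the Harris property and positive
recurrence, and by applying the existence, uniqueness and convergence
theorems for Harris chains from~\cite[Section~6.8]{Durrett}.

The purpose of this note is to give a simpler proof. Three ideas are
taken from~\cite{DMM}: to regenerate at the state $B_1$, to get there by
inflating an inscribed ball, and to bound the inradius from below with
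the help of Helly's theorem. Our main observation is that the inscribed
ball never has to be located. A homothety shows that one step
of~\eqref{eq:recursion} at most halves the inradius of a subset of
$B_1$, \emph{whatever the value of $\tau$}. Omitting some of the balls
merely changes the ratios of consecutive radii, so this crude bound
survives in every subfamily, and by Helly's theorem the factor $1/2$ is
paid at most $d$ times. The weights, the norm estimates and the separate
case all disappear. A second homothety inflates the inscribed ball with
a probability bounded below independently of the state. After that,
Doeblin's classical argument (see~\cite[Chapter~16]{MT}), which we write
out, replaces the theory of Harris chains.

A related bound on inscribed discs was obtained by Kevei and
V\'igh~\cite{KV} for T\'oth's diminishing process. They use the fact
that, for equal radii, all centers remain in the intersection of the
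balls. This fails when the radii decrease.

Section~\ref{sec:sets} recalls the passage from the tree
to~\eqref{eq:recursion} and states the theorem. Section~\ref{sec:proof}
contains the whole proof. Section~\ref{sec:path} records a quick
consequence of the inradius bound for the leftmost path.

\section{Convergence of the cells along the left boundary}
\label{sec:sets}

The construction below follows~\cite[Section~2]{DMM}. Let $y_h$ be the
point at depth $h$ on the path that always turns left, and let $J_h$ be
the set of points of $K$ that turn left at $y_0,\dots,y_{h-1}$. Then
\begin{equation}\label{eq:J}
  J_0=K,\qquad y_h\in J_h,\qquad
  J_{h+1}=J_h\cap B_{\tau^{h+1}}(y_h),\qquad h\in\N_0.
\end{equation}
For $h\ge1$, the point $y_h$ is the first sample point after $y_{h-1}$
to land in $J_h$, so it is conditionally uniform in $J_h$. With
$y_{-1}:=0$, the substitution
\begin{equation}\label{eq:change}
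  X_h=\tau^{-h}(J_h-y_{h-1}),\qquad u_h=\tau^{-h}(y_h-y_{h-1})
\end{equation}
turns~\eqref{eq:J} into~\eqref{eq:recursion}. Conversely, every solution
of~\eqref{eq:recursion} with $u_h\in X_h$ comes from a solution
of~\eqref{eq:J}, namely the one with $y_h=\sum_{j=0}^h\tau^ju_j$.

Let $\sK_d$ be the space of convex bodies with the Hausdorff metric and
its Borel $\sigma$-algebra, and let $\sK_d^{(o)}$ consist of the bodies
having the origin as an interior point. The \emph{inradius} $\rho(L)$ is
the radius of a largest ball contained in $L\in\sK_d$. Both $\rho$ and
the diameter refer to the norm $\|\cdot\|$. Two standard facts settle
all questions of measurability: $\rho$ is continuous, and the
intersection of finitely many convex bodies with a common interior point
depends continuously on them, see~\cite[Section~1.8]{Schneider}.

The sequence $(X_h)$ is a time-homogeneous Markov chain on $\sK_d$. We
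write $P$ for its transition kernel, $\P_L$ and $\E_L$ for probability
and expectation when $X_0=L$, and
\[
  \kappa:=\inf\{h\ge1:X_h=B_1\},\qquad
  \dtv(\mu,\nu):=\sup_{A}|\mu(A)-\nu(A)|.
\]
As in~\cite{DMM}, recurrence and aperiodicity refer to the visits to the
state $B_1$. The next result is Theorem~2.2 of~\cite{DMM}, supplemented
by the rate~\eqref{eq:rate}.

\begin{theorem}\label{thm:main}
For every norm on $\R^d$ and every $\tau\in(0,1)$, the
chain~\eqref{eq:recursion} has the following properties.
\begin{enumerate}
\item It is recurrent and aperiodic. More precisely,
  $P(B_1,\{B_1\})>0$ and, for every initial body $K\in\sK_d$, we have
  $\E_K\kappa<\infty$ and the state $B_1$ is a.s.\ visited infinitely
  often. There is exactly one stationary distribution $\pi_\infty$.
\item For every $K\in\sK_d$ there are $N\in\N$ and $p\in(0,1)$ such that
  \begin{equation}\label{eq:rate}
    \dtv\big(\P_K\{X_h\in\cdot\},\pi_\infty\big)
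    \le(1-p)^{\lfloor h/N\rfloor},\qquad h\in\N_0.
  \end{equation}
  In particular, $X_h$ converges in distribution, with respect to the
  Hausdorff metric, to a random convex body $X_\infty$ with law
  $\pi_\infty$.
\item The law of $X_\infty$ is the same for all $K$. Almost surely,
  $X_\infty\in\sK_d^{(o)}$ and
  $X_\infty=\bigcap_{j=0}^mB_{\tau^{-j}}(z_j)$ for some random
  $m\in\N_0$ and $z_0,\dots,z_m\in\R^d$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound the probability of reaching $B_1$ in terms of the
inradius alone, and then show that the inradius stays away from zero
along every trajectory. Both steps rest on the fact that a convex set
contains its image under any homothety with center in the set and ratio
in $(0,1)$. Throughout, $\theta:=\sqrt\tau$.

\begin{lemma}\label{lem:reach}
If $N\in\N$ and $\rho(L)\ge\theta^N$, then
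$P^N(L,\{B_1\})\ge(1-\theta)^{dN}$.
\end{lemma}

\begin{proof}
Suppose that a convex body $C$ contains a ball $B_{\theta^k}(z)$ with
$k\in\N$. A uniform point $u$ of $C$ falls in the homothetic copy
$\theta z+(1-\theta)C\subset C$ with probability $(1-\theta)^d$. When it
does,
\[
  u+B_{\theta^{k+1}}\subset\theta B_{\theta^k}(z)+(1-\theta)C\subset C,
\]
so the next state $\theta^{-2}(C-u)\cap B_1$ contains
$B_{\theta^{k-1}}$. Apply this for $k=N,N-1,\dots,1$. By the Markov
property, $\P_L\{X_N\supset B_1\}\ge(1-\theta)^{dN}$, and the inclusion
$X_N\subset B_1$ always holds.
\end{proof}

The next statement is deterministic. It uses Helly's theorem
\cite[Section~I.4]{Barvinok}: finitely many convex subsets of $\R^d$
have a common point whenever every $d+1$ or fewer of them do.

\begin{proposition}\label{prop:ball}
For $K\in\sK_d$ put $\eps:=\min(1,\rho(K))$, $R:=\max(2,\diam K)$ and
$\gamma_K:=\eps R^{-d}$. For any choice of the points $u_h\in X_h$
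in~\eqref{eq:recursion}, we have $\rho(X_h)\ge\gamma_K$ for all
$h\in\N_0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:change}, we must show that $\rho(J_h)\ge\gamma_K\tau^h$.
Put $D_0:=K$ and $D_k:=B_{\tau^k}(y_{k-1})$ for $k\ge1$, so that
\[
  \rho(D_k)\ge\eps\tau^k,\qquad \diam D_k\le R\tau^k,\qquad k\in\N_0.
\]
By~\eqref{eq:J}, we have $J_h=D_0\cap\dots\cap D_h$, and for $k\ge1$ the
center of $D_k$ belongs to each of $D_0,\dots,D_{k-1}$. We claim that
\begin{equation}\label{eq:few}
  \rho(D_{k_0}\cap\dots\cap D_{k_n})\ge\eps R^{-n}\tau^{k_n}
  \qquad\text{whenever }0\le k_0<\dots<k_n.
\end{equation}
This holds for $n=0$. For the induction step, let
$C:=D_{k_0}\cap\dots\cap D_{k_{n-1}}$, let $y\in C$ be the center of
$D_{k_n}$, and let $t:=\tau^{k_n-k_{n-1}}/R<1$. The homothetic copy
$y+t(C-y)$ lies in $C$ by convexity. It also lies in $D_{k_n}$, because
$t\diam C\le tR\tau^{k_{n-1}}=\tau^{k_n}$. Hence
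$\rho(C\cap D_{k_n})\ge t\rho(C)$, which gives~\eqref{eq:few}.

Now let $s:=\gamma_K\tau^h$ and consider the convex sets
$\{z:B_s(z)\subset D_k\}$, $k=0,\dots,h$. By~\eqref{eq:few} with
$n\le d$, every $d+1$ or fewer of them have a common point. By Helly's
theorem some $z$ belongs to all of them, and then $B_s(z)\subset J_h$.
\end{proof}

\begin{remark}
For $K\subset B_1$ the bound is $2^{-d}\rho(K)$, twice that
of~\cite[Proposition~3.3]{DMM}, whose proof begins with a reduction to
this case. For general $K$ the diameter cannot be left out: in the
Euclidean plane, take a very long triangle of inradius $1$ and $u_0$
near its sharpest vertex.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K$, choose $N\in\N$ with $\theta^N\le\gamma_K$, and put
$p:=(1-\theta)^{dN}$. The Borel set
\[
  \sA:=\big\{L\in\sK_d:\ \P_L\{\rho(X_h)\ge\theta^N\}=1
  \text{ for all }h\in\N_0\big\}
\]
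contains both $K$ and $B_1$ by Proposition~\ref{prop:ball}, since
$\gamma_K\le2^{-d}=\gamma_{B_1}$. For every $L\in\sA$, the Markov
property and Lemma~\ref{lem:reach} give, respectively,
\begin{equation}\label{eq:doeblin}
  P(L,\sA)=1\qquad\text{and}\qquad P^N(L,\{B_1\})\ge p.
\end{equation}

\emph{Recurrence and aperiodicity.} By~\eqref{eq:doeblin},
$\P_K\{\kappa>kN\}\le(1-p)^k$, so $\E_K\kappa\le N/p$. The same holds
for the initial state $B_1$, and the strong Markov property yields
infinitely many visits to $B_1$. Lemma~\ref{lem:reach} with $N=1$ shows
that $P(B_1,\{B_1\})>0$.

\emph{Convergence.} By~\eqref{eq:doeblin}, there is a Markov kernel $Q$
on $\sA$ such that $P^N(L,\cdot)=p\delta_{B_1}+(1-p)Q(L,\cdot)$ for
$L\in\sA$. Thus $\mu P^N-\nu P^N=(1-p)(\mu Q-\nu Q)$ for all probability
measures $\mu,\nu$ on $\sA$. Iterating, and using that $P$ does not
increase $\dtv$, we obtain
\begin{equation}\label{eq:contract}
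  \dtv(\mu P^h,\nu P^h)\le(1-p)^{\lfloor h/N\rfloor},\qquad h\in\N_0.
\end{equation}
The choice $\mu=\delta_{B_1}$, $\nu=P^j(B_1,\cdot)$, $j\in\N$, shows that
$(P^h(B_1,\cdot))_{h\in\N_0}$ is a Cauchy sequence for the complete
metric $\dtv$. Its limit $\pi_\infty$ is stationary, is carried by $\sA$
and does not depend on $K$. The choice $\mu=\delta_K$, $\nu=\pi_\infty$
in~\eqref{eq:contract} gives~\eqref{eq:rate}. Since $K$ was arbitrary,
dominated convergence shows that any stationary distribution $\pi$ on
$\sK_d$ satisfies
\[
  \pi(A)=\int P^h(L,A)\,\pi(\mathrm{d}L)\longrightarrow\pi_\infty(A),
  \qquad h\to\infty,
\]
for all Borel sets $A$. Hence $\pi=\pi_\infty$.

\emph{The shape of the limit.} Let $\sB\subset\sK_d^{(o)}$ be the family
of all sets $L=\bigcap_{j=0}^mB_{\tau^{-j}}(z_j)$ with $m\in\N_0$ and
$\|z_j\|<\tau^{-j}$. These sets depend continuously on the centers, so
$\sB$ is $\sigma$-compact and therefore Borel. A uniform point $u$ of
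such a set $L$ is a.s.\ an interior point, and then
\[
  \tau^{-1}(L-u)\cap B_1
  =B_1\cap\bigcap_{j=0}^mB_{\tau^{-j-1}}\big(\tau^{-1}(z_j-u)\big)\in\sB.
\]
As $B_1\in\sB$, we get $P^h(B_1,\sB)=1$ for all $h$, and so
$\pi_\infty(\sB)=1$.
\end{proof}

\section{Bounds for the length of the leftmost path}\label{sec:path}

Let $\ell_n$ count the edges of the leftmost path once $n$ points have
been inserted. Distributional limits for $\ell_n$ are studied
in~\cite[Section~4]{DMM}. Proposition~\ref{prop:ball} by itself already
determines $\ell_n$ up to a tight error, which implies the weak law of
large numbers for $\ell_n$ found there. With $\lambda$ denoting the
Lebesgue measure, put $b:=\lambda(B_1)/\lambda(K)$ and
$a:=\gamma_K^d\,b$.

\begin{corollary}
For all $n,h\in\N$,
\[
  \P\{\ell_n\ge h\}\le b\,n\tau^{dh}\qquad\text{and}\qquad
  \P\{\ell_n<h\}\le\frac{1}{a(1-\tau^d)\,n\tau^{dh}}.
\]
In particular, the sequence $\ell_n-\log n/(d\log(1/\tau))$, $n\in\N$,
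is tight.
\end{corollary}

\begin{proof}
Let $T_h$ be the index of $y_h$ in the sample, so that $T_0=1$ and
$\{\ell_n\ge h\}=\{T_h\le n\}$. Given the sample up to time $T_{h-1}$,
the increment $T_h-T_{h-1}$ is geometric with success probability
$\lambda(J_h)/\lambda(K)$. By Proposition~\ref{prop:ball}
and~\eqref{eq:J}, this probability lies between $a\tau^{dh}$ and
$b\tau^{dh}$. The first inequality follows from
$\P\{T_h-T_{h-1}\le n\}\le nb\tau^{dh}$. The second is Markov's
inequality for the event $\{T_h-1\ge n\}$, since
\[
  \E(T_h-1)\le\sum_{j=1}^h\frac{1}{a\tau^{dj}}
  \le\frac{1}{a(1-\tau^d)\tau^{dh}}.\qedhere
\]
\end{proof}

\end{document}
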